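\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm d}

\title{Spectral cut-off methods preserving positivity, conservation laws\\
and the H-theorem of the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that spectral accuracy for the hard-sphere Boltzmann equation is compatible with positivity, exact conservation of mass, momentum and energy, and the H-theorem. The method combines a fast Fourier approximation of the collision operator, using $N$ modes per direction, with an explicit Runge--Kutta method of any order $k$. Each step ends with a moment-preserving cut-off of negative values and, if necessary, a relaxation towards the discrete Maxwellian. For the spatially homogeneous equation on $\R^3$, with smooth data of Gaussian decay and arbitrary size, the error on bounded time intervals is $O(\tau^k+N^{-s})$ for every $s$. Uniformly on $[0,\infty)$ it is $O(\tau^{\kappa k}+N^{-s})$, where $\kappa>0$ does not depend on $k$ or $s$. An exponential integrator extends the method to the inhomogeneous equation on the torus.
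\end{abstract}

\section{Introduction}

The distribution $f(t,x,v)$ of the molecules of a rarefied gas obeys the Boltzmann equation
\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad v\in\R^3 .
\end{equation}
Its solutions are nonnegative, they conserve mass, momentum and energy, and their entropy $\int f\log f$ decreases. The last property is the H-theorem. Together, these properties select the Maxwellian to which the gas relaxes, and a numerical solution that lacks one of them may approach a wrong state. Since $Q$ is a five-fold integral, one also wants a fast algorithm and high accuracy on coarse grids. It has been a long-standing problem to meet all these requirements with one provably convergent scheme.

Discrete velocity models have the three structural properties, but they are expensive and their known consistency orders are low \cite{PSB}. The Fourier methods of Pareschi, Perthame and Russo \cite{PP,PR} are spectrally accurate and admit the fast algorithm of Mouhot and Pareschi \cite{MP}, but they preserve only mass. Positive filters restore positivity \cite{PR2}, and the entropic Fourier method of Cai, Fan and Ying \cite{CFY} also has an H-theorem. These filters reduce the accuracy to at most second order. Momentum and energy can be restored by constrained least squares \cite{GT,PRey}, which gives neither positivity nor entropy decay.

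Convergence of Fourier methods to the solution of a periodized equation was proved in \cite{FM,HQY,PRey}. For the equation on the whole space, Alonso, Gamba and Tharkabhushanam \cite{AGT} analyzed a conservative semidiscrete method, including its long-time behaviour. More recently, Gui, He and Liu \cite{GHL} obtained finite-time error estimates for a semidiscrete method with smooth filters. The methods in these five papers do not guarantee positivity or an H-theorem.

Two papers are closest to ours. Cai, Hu, Kuang and Lin \cite{CHKL} enforce entropy decay by averaging with the equilibrium. They estimate the one-step effect of this correction for systems of ordinary differential equations that are already positive and entropic, which is not the case for a spectral discretization. Cai, Lin and Lin \cite{CLL} project onto the trigonometric polynomials with nonnegative nodal values and prescribed moments, and prove that the projection of a given function is spectrally accurate. They also insert it into a Boltzmann solver, where spectral accuracy is observed numerically, and combine it with the correction of \cite{CHKL}. Thus the post-processing used below is essentially due to \cite{CHKL,CLL}. To our knowledge, however, spectral convergence has not been proved for any scheme that is positive, conservative and entropic, even on a bounded time interval.

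Our starting point is the cut-off method of Li, Yang and Zhou \cite{LYZ} for parabolic equations; see also \cite{LHV}. They advance the solution by an unconstrained high-order method and then cut off the inadmissible nodal values. The cut-off does not increase the distance to the exact solution in the norm of the energy estimate, so the error analysis survives. We find a weighted norm in which this argument works for a fast spectral collision operator, with constants independent of the velocity domain. The argument does not cover the entropy constraint, since the exact solution need not satisfy a constraint defined by the numerical solution. We therefore prove a second estimate. It shows that the cut-off scheme dissipates entropy by itself until the solution is very close to equilibrium.

In this article we obtain a fully discrete method that is positive, conservative and entropic for every stepsize $\tau$, and whose solution tends to the discrete Maxwellian. For the homogeneous hard-sphere equation we prove, under a very mild condition on $\tau$, the error bounds
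\[
O(\tau^k+N^{-s})\ \text{ on }[0,T],\qquad O(\tau^{\kappa k}+N^{-s})\ \text{ on }[0,\infty),
\]
for arbitrary $k$ and $s$. The data may be large and may vanish on open sets. The bounds include the truncation of the velocity domain and the angular quadrature of the fast algorithm. One evaluation of the collision operator costs $O(N^{3+2b}\log N)$ operations, where $b>0$ can be chosen arbitrarily small.

Section \ref{sec:Q} treats the discrete collision operator. Section \ref{sec:hom} contains the method and the main results, Theorems \ref{thm:structure} and \ref{thm:error}. Section \ref{sec:inhom} extends the method to \eqref{BE}.

\section{The collision operator}\label{sec:Q}

For hard spheres,
\[
Q(f,g)(v)=\int_{\mathbb S^2}\int_{\R^3}|(v-v_*)\cdot\omega|\,\big(f(v')g(v_*')-f(v)g(v_*)\big)\dd v_*\dd\omega ,
\]
where $v'=v-((v-v_*)\cdot\omega)\omega$ and $v_*'=v+v_*-v'$. Writing $v_*=v+\rho\omega+z$ with $z\perp\omega$, we get Carleman's representation $Q(f,g)=\int_{\mathbb S^2}Q_\omega(f,g)\dd\omega-f\nu[g]$, with
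\begin{equation}\label{Carleman}
Q_\omega(f,g)(v)=\int_\R|\rho|f(v+\rho\omega)\dd\rho\int_{\omega^\perp}g(v+z)\dd z,\qquad
\nu[g](v)=2\pi\int_{\R^3}|z|g(v+z)\dd z .
\end{equation}
Let $\jp v=(1+|v|^2)^{1/2}$. Fix $a>0$ and let $\G=e^{-a|v|^2}\mathcal S(\R^3)$, with the topology inherited from the Schwartz space. The number $a$ enters only the analysis. Since $Q$ commutes with translations and
\begin{equation}\label{energy}
|v+\rho\omega|^2+|v+z|^2=|v|^2+|v+\rho\omega+z|^2 ,
\end{equation}
$Q$ is a continuous bilinear map from $\G\times\G$ to $\G$.

\subsection{A filtered fast spectral method}

The parameters are an odd integer $N$, a velocity radius $L$, an angular degree $m$ and a stepsize $\tau$. The mesh size is $h=5L/N$. In all estimates we fix $b>0$, take $N$ sufficiently large, and assume
\begin{equation}\label{param}
\log N\le L\le N^{1/5},\qquad m\ge\max(L^2,N^b),\qquad e^{-N}\le\tau\le L^{-4}.
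\end{equation}
Thus $L=\log N$ permits $\tau=(\log N)^{-4}$. The constants $c,C>0$, and those implied by $\lesssim$, are independent of $N,L,m,\tau$ and the time level. A quantity is $O(N^{-\infty})$ if it is $O(N^{-s})$ for every $s$. An example is $e^{-cL^2}$.

Let $X_h$ be the space of real functions on $V_h=\{v\in h\Z^3:|v|\le L\}$, and let $\Pi$ be the restriction to $V_h$. We set
\[
\Sigma_hg=h^3\sum_{v\in V_h}g(v),\qquad (g,g')=\Sigma_h(W^2gg'),\qquad \|g\|^2=(g,g),\qquad W(v)=e^{|v|^{3/2}} .
\]
H\"older's inequality gives
\begin{equation}\label{holder}
\Sigma_h\big(\jp v^j|g|^p\big)\lesssim\|g\|^p\qquad(j\ge0,\ 0<p\le2).
\end{equation}

Fix a real even filter $\chi\in C_c^\infty((-\pi,\pi)^3)$ of Gevrey order two that equals $1$ near the origin. Its inverse Fourier transform satisfies $|\Phi(y)|\lesssim e^{-2c_0|y|^{1/2}}$ for some $c_0>0$. Given $g\in X_h$, extend it by zero to the grid points of $[-5L/2,5L/2]^3$, and then periodically to a function $g^{\rm per}$ on $h\Z^3$. Define
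\[
\widetilde g(v)=\sum_{j\in\Z^3}g^{\rm per}(hj)\,\Phi(v/h-j).
\]
By Poisson's formula, $\widetilde g$ is the trigonometric interpolant of $g^{\rm per}$ with the mode $e^{i\xi\cdot v}$ multiplied by $\chi(h\xi)$.

Let $Q_\omega^L$ and $\nu^L$ be given by \eqref{Carleman} with the integrals restricted to $|\rho|\le2L$ and $|z|\le2L$. Let $(\omega_j,w_j)$ be a quadrature rule on $\mathbb S^2$ with positive weights that is exact for polynomials of degree $m$. For $g,g'\in X_h$ we define
\begin{equation}\label{Qh}
Q_h^+(g,g')=\Pi\sum_jw_jQ^L_{\omega_j}(\widetilde g,\widetilde{g'}),\qquad
Q_h(g,g')=Q_h^+(g,g')-g\,\Pi\nu^L[\widetilde{g'}].
\end{equation}
As in \cite{MP}, both factors of $Q_\omega^L$, and also $\nu^L$, are explicit Fourier multipliers. A product Gauss rule has $O(m^2)$ nodes, so \eqref{Qh} can be evaluated by FFT in $O(m^2N^3\log N)$ operations.

\subsection{Consistency and stability}

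The filter makes the map $g\mapsto\widetilde g$ almost local. To express this, put
\[
g^\sharp(v)=\sup\{|\widetilde g(v')|:\ |v'|\le3L,\ |v'-v|\le h\},\qquad \sup\emptyset=0 .
\]

\begin{lemma}\label{lem:ext}
For $g\in X_h$, and for $f$ in a bounded subset of $\G$,
\[
\|Wg^\sharp\|_{L^2(\R^3)}\lesssim\|g\|,\qquad (\Pi f)^\sharp\lesssim e^{-a|v|^2},\qquad
\sup_{|v|\le3L}|\widetilde{\Pi f}-f|=O(N^{-\infty}).
\]
\end{lemma}

\begin{proof}
Let $w$ be $W$ or $e^{a|v|^2}$. Let $|v|\le3L$, and let $hj$ be a periodic copy of a node $v_0\in V_h$. Either $hj=v_0$ or $|v-hj|\ge L$. In both cases
\[
|\log w(v)-\log w(v_0)|\lesssim L\min(|v-hj|,L)\le(L^3h)^{1/2}|v/h-j|^{1/2}.
\]
Since $L^3h\to0$, it follows that
\[
w(v)|\widetilde g(v)|\lesssim\sum_j(w|g|)^{\rm per}(hj)\,e^{-c_0|v/h-j|^{1/2}} .
\]
A shift of $v$ by at most $h$ changes $w$ and the kernel by bounded factors, so the same bound holds for $wg^\sharp$. The kernel has bounded sum over $j$, and its integral in $v$ is $O(h^3)$. Moreover, the support of $g^\sharp$ meets a bounded number of periods. This gives the second estimate directly and the first by the Cauchy--Schwarz inequality.

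Since $\chi=1$ near $0$, Poisson's formula gives $\sum_jP(j)\Phi(y-j)=P(y)$ for every polynomial $P$. By Taylor's formula, $\sum_jf(hj)\Phi(v/h-j)-f(v)=O(N^{-\infty})$. Replacing $f(hj)$ by $(\Pi f)^{\rm per}(hj)$ changes the sum by $O(e^{-aL^2}+e^{-c_0(L/h)^{1/2}})$ for $|v|\le3L$.
\end{proof}

We denote the linearized operator by $A[f]e=Q_h(\Pi f,e)+Q_h(e,\Pi f)$.

\begin{lemma}\label{lem:Q}
For $e,e'\in X_h$, and for $f$ in a bounded subset of $\G$,
\begin{gather}
\|Q_h(\Pi f,\Pi f)-\Pi Q(f,f)\|=O(N^{-\infty}),\label{cons}\\
\|Q_h(e,e')\|\lesssim L^2\|e\|\|e'\|,\qquad \|A[f]e\|\lesssim L\|e\|.\label{bounds}
\end{gather}
If also $f\ge0$ and $\int f\ge c$, there is a constant $c_1>0$ such that
\begin{equation}\label{onesided}
(A[f]e,e)\le c_1\|e\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We begin with \eqref{cons}. Let $v\in V_h$. By Lemma \ref{lem:ext}, replacing $\widetilde{\Pi f}$ by $f$ in \eqref{Qh} causes an error $O(N^{-\infty})$. So does removing the restrictions on $\rho$ and $z$, because $|v+z|\ge|z|/2\ge L$ when $|z|\ge2L$. In particular,
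\begin{equation}\label{nucons}
\nu^L[\widetilde{\Pi f}]=\nu[f]+O(N^{-\infty})\quad\text{on }V_h .
\end{equation}
Parametrize $\omega$ and $\omega^\perp$ locally by a smooth family of rotations. Each derivative of $Q_\omega(f,f)(v)$ in $\omega$ produces a factor $O(|\rho|+|z|)$ in the integrand. By \eqref{energy}, this function of $\omega$ is therefore bounded in every $C^j(\mathbb S^2)$, uniformly in $v$. Jackson's theorem and the positivity of the weights show that the quadrature error is $O(m^{-j})$ for every $j$. Hence the difference in \eqref{cons} is $O(N^{-\infty})$ at each node. By Lemma \ref{lem:ext} and \eqref{energy}, it is also $O(\jp ve^{-a|v|^2})$. The geometric mean of these two bounds proves \eqref{cons}.

Next we estimate the gain term. Fix $\omega$ and write $v=r\omega+y$ with $y\perp\omega$. With $W(r)=e^{|r|^{3/2}}$ we have $W(v)\le W(r)W(y)$. For $F,G\ge0$, let $I_\omega(y)$ be the $L^2$ norm of $WF$ on the line $y+\R\omega$, and let $J_\omega(r)$ be the $L^2$ norm of $WG$ on the plane $r\omega+\omega^\perp$. For $p,q\ge0$ and $t=p\jp q^{-1/4}$, concavity gives
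\[
(p^2+q^2)^{3/4}-q^{3/2}\ge\tfrac34p^2(p^2+q^2)^{-1/4}\ge\tfrac34t^2\jp t^{-1/2}.
\]
Using this bound in the Cauchy--Schwarz inequality, we obtain
\begin{align*}
W(y)\int_\R|r-r'|F(r'\omega+y)\dd r'&\lesssim\jp r\jp y^{3/8}I_\omega(y),\\
W(r)\int_{\omega^\perp}G(r\omega+y')\dd y'&\lesssim\jp r^{1/4}J_\omega(r).
\end{align*}
The two integrals are the factors of $Q_\omega(F,G)(v)$. For the Gaussian $e^{-a|v|^2}$ they are $O(\jp re^{-a|y|^2})$ and $O(e^{-ar^2})$, respectively. Thus
\begin{equation}\label{three}
WQ_\omega(F,G)\lesssim
\begin{cases}
\jp v^{13/8}I_\omega(y)J_\omega(r)&\text{in general},\\
\jp v^{3/8}I_\omega(y)\,e^{-ar^2/2}&\text{if }G\lesssim e^{-a|v|^2},\\
\jp v^{5/4}e^{-a|y|^2/2}J_\omega(r)&\text{if }F\lesssim e^{-a|v|^2}.
\end{cases}
\end{equation}

In the third case we need the sum over directions. Write $v=r_j\omega_j+y_j$ with $y_j\perp\omega_j$. We claim that
\begin{equation}\label{average}
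\sum_jw_je^{-a|y_j|^2/2}\lesssim\jp v^{-3/2}\qquad(|v|\le L+1).
\end{equation}
Only large $|v|$ needs attention. Put $l=\lfloor|v|^{3/2}\rfloor$, so that $2l\le m$ and $2l\le a|v|^2/2$. Since $(1-\zeta)^l\ge e^{-2l\zeta}$ for $0\le\zeta\le\frac12$, the choice $\zeta=|y_j|^2/|v|^2$ shows that
\[
e^{-a|y_j|^2/2}\le(\omega_j\cdot v/|v|)^{2l}+e^{-a|v|^2/4}.
\]
The rule integrates the first term exactly, with value $4\pi/(2l+1)$. This proves \eqref{average}. In the third case of \eqref{three}, the Cauchy--Schwarz inequality now yields
\[
\Big(\jp v^{-1/2}\sum_jw_jWQ_{\omega_j}(F,G)\Big)^2\lesssim\sum_jw_je^{-a|y_j|^2/2}J_{\omega_j}(r_j)^2\qquad(|v|\le L+1).
\]
The integral of the right-hand side is $O(\|WG\|_{L^2}^2)$.

If $v$ lies in the cube of side $h$ centred at $v_0\in V_h$, then $|Q_h^+(g,g')(v_0)|\le\sum_jw_jQ_{\omega_j}(g^\sharp,g'^\sharp)(v)$. We integrate over these cubes and use Lemma \ref{lem:ext} and the estimates above. This gives
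\[
\|Q_h^+(e,e')\|\lesssim L^2\|e\|\|e'\|,\qquad
\|\jp v^{-1/2}Q_h^+(e,\Pi f)\|+\|\jp v^{-1/2}Q_h^+(\Pi f,e)\|\lesssim\|e\| .
\]
For the loss term, $|\nu^L[\widetilde e\,]|\le\nu[e^\sharp]\lesssim\jp v\|e\|$ on $V_h$. Hence \eqref{bounds} holds.

Finally, let $f\ge0$ and $\int f\ge c$. A fixed part of the mass of $f$ lies in a fixed ball and outside any given ball of a small fixed radius. Therefore $\nu[f]\ge c\jp v$. By \eqref{nucons},
\[
(A[f]e,e)\le C\|e\|\,\|\jp v^{1/2}e\|-c\|\jp v^{1/2}e\|^2\le c_1\|e\|^2 .\qedhere
\]
\end{proof}

\section{The spatially homogeneous equation}\label{sec:hom}

We now study
\begin{equation}\label{hom}
\partial_tf=Q(f,f)\quad\text{in }(0,\infty)\times\R^3,\qquad f(0)=f_0 .
\end{equation}
We assume that $f_0$ is a Schwartz function with $0\le f_0\le Ce^{-c|v|^2}$, and that it is neither zero nor a Maxwellian. Let $f$ be the solution that conserves $\int f\phi\dd v$, where $\phi(v)=(1,v,|v|^2)$.

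Let $M[g]$ be the Maxwellian with the same five moments as $g$. Put
\[
M=M[f_0],\qquad u=f-M,\qquad \eta(z)=z\log z-z,\qquad H(t)=\int f(t)\log\frac{f(t)}M\dd v .
\]
The entropy production is
\[
D(g)=\frac14\iiint|(v-v_*)\cdot\omega|\,\big(g(v')g(v_*')-g(v)g(v_*)\big)\log\frac{g(v')g(v_*')}{g(v)g(v_*)}\dd\omega\dd v_*\dd v\in[0,\infty].
\]
It equals $-\int Q(g,g)\log g$ when $g$ lies between two Gaussians. By the H-theorem \cite{CIP}, $H(t)$ is nonincreasing, and a nonzero $g\ge0$ with $D(g)=0$ is a Maxwellian. We use four further known results.
\begin{enumerate}
\item[(A)] Every Sobolev norm of $f(t)$ is bounded on $[0,\infty)$ \cite{MV}, and $f(t,v)\le Ce^{-2a|v|^2}$ for some $a>0$ and all $t\ge0$ \cite{GPV}.
\item[(B)] $f(t,v)\ge ce^{-C|v|^2}$ for all $t\ge1$ \cite{PW}.
\item[(C)] $\|u(t)\|_{L^1}\le Ce^{-2\lambda_0t}$ for some $\lambda_0>0$ \cite{Ark,Mou}.
\item[(D)] Consider a family of densities $g\ge ce^{-C|v|^2}$ on which every Sobolev norm and every moment is bounded. For each $\eps>0$ there is $c_\eps>0$ such that $D(g)\ge c_\eps\big(\int g\log(g/M[g])\big)^{1+\eps}$ on this family \cite{Vil}. (The normalization of the moments in \cite{Vil} is removed by translation and scaling.)
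\end{enumerate}

We define $\G$ with the number $a$ from (A). By interpolation, $f(t)$ is bounded in $\G$ for $t\ge0$. By \eqref{hom}, so is each of its time derivatives. Also $M\in\G$ by (A) and (C). Moreover,
\begin{equation}\label{Hbounds}
0<H(t)\lesssim e^{-\lambda_0t}\qquad(t\ge0).
\end{equation}
For the upper bound, write $H=\int(\eta(f)-\eta(M)-u\log M)$ and use the elementary inequality
\begin{equation}\label{eta}
|\eta(z')-\eta(z)|\lesssim|z'-z|^{3/4}+|z'-z|^2\qquad(0\le z\le C,\ z'\ge0).
\end{equation}
With (A) this gives $H\lesssim\|u\|_{L^1}^{1/2}$, and (C) applies. For positivity, let $y=\|u\|_{L^1}$. Then $|y'|\lesssim\int\jp v|u|\lesssim y(1+|\log y|)$, as one sees by splitting the integral at $|v|=1+|\log y|$. Hence $y$ cannot vanish in finite time.

\subsection{Spectral cut-off methods}

The admissible set and the discrete entropy are
\[
K=\{g\in X_h:\ g\ge0,\ \Sigma_h(g\phi)=\Sigma_h(f_0\phi)\},\qquad H_h(g)=\Sigma_h\eta(g).
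\]
Suppose that $K$ contains a strictly positive element. This holds on every grid if $f_0>0$, and in general for large $N$, as shown after \eqref{F} below. Since $\eta'(0)=-\infty$, the minimizer $M_h$ of $H_h$ on the compact convex set $K$ is positive. Hence $\log M_h$ is a linear combination of the components of $\phi$, and $M_h$ is the discrete Maxwellian of \cite{Mie}. For $g\in K$, Pinsker's inequality gives
\begin{equation}\label{pinsker}
\cH(g):=H_h(g)-H_h(M_h)=\Sigma_h\Big(g\log\frac g{M_h}\Big)\ge\frac{(\Sigma_h|g-M_h|)^2}{2\,\Sigma_hf_0}.
\end{equation}

Take an explicit Runge--Kutta method $(\alpha_{ij},\beta_i)$ of order $k\ge1$. Let $t_n=n\tau$ and $f^0=\Pi f_0$. Given $f^n\in K$, we first compute
\begin{equation}\label{RK}
Y_i=f^n+\tau\sum_{j<i}\alpha_{ij}Q_h(Y_j,Y_j),\qquad
\hat f^{n+1}=f^n+\tau\sum_i\beta_iQ_h(Y_i,Y_i).
\end{equation}
The negative values are then removed by
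\begin{equation}\label{cut}
g^{n+1}=\max\big(\hat f^{n+1}+W^{-2}\lambda\cdot\phi,\ 0\big),\qquad\text{with }\lambda\in\R^5\text{ such that }g^{n+1}\in K .
\end{equation}
These are the Karush--Kuhn--Tucker conditions for minimizing $\|g-\hat f^{n+1}\|$ over the polyhedron $K$; compare \cite{CLL,CS}. So a suitable $\lambda$ exists, and $g^{n+1}$ is the metric projection of $\hat f^{n+1}$ onto $K$. In particular,
\begin{equation}\label{contraction}
\|g^{n+1}-G\|\le\|\hat f^{n+1}-G\|\qquad\text{for all }G\in K .
\end{equation}
Finally, following \cite{CHKL}, we set
\begin{equation}\label{relax}
f^{n+1}=(1-\theta_{n+1})g^{n+1}+\theta_{n+1}M_h ,
\end{equation}
where $\theta_{n+1}$ is the smallest number in $[0,1]$ for which
\begin{equation}\label{Hthm}
\cH(f^{n+1})\le(1+\tau e^{-L^2})^{-1}\cH(f^n).
\end{equation}
The post-processing has only the six unknowns $\lambda$ and $\theta_{n+1}$, and it requires no evaluation of $Q_h$.

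\begin{theorem}\label{thm:structure}
For every $\tau>0$, the scheme \eqref{RK}, \eqref{cut}, \eqref{relax} is well defined. Its solution satisfies \eqref{Hthm} and
\[
f^n\ge0,\qquad \Sigma_h(f^n\phi)=\Sigma_h(f^0\phi),\qquad \lim_{n\to\infty}f^n=M_h ,
\]
and $H_h(f^{n+1})<H_h(f^n)$ unless $f^{n+1}=f^n=M_h$, provided only that $K$ contains a strictly positive element.
\end{theorem}

\begin{proof}
The values of $\theta_{n+1}$ satisfying \eqref{Hthm} form a closed set that contains $1$. Since $K$ is convex, $f^{n+1}\in K$. The other assertions follow from \eqref{pinsker} and \eqref{Hthm}.
\end{proof}

We shall need an upper bound for $\cH$. The functional $\Sigma_h(\eta(g)-\eta(M)-(g-M)\log M)$ is nonnegative, and on $K$ it differs from $H_h(g)$ by a constant. It therefore dominates $\cH(g)$. By \eqref{holder} and \eqref{eta},
\begin{equation}\label{Hupper}
\cH(g)\lesssim\|g-\Pi M\|^{3/4}+\|g-\Pi M\|^2\qquad(g\in K).
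\end{equation}
Thus $\cH(f^n)\le\cH(f^0)\le C_1$ for a constant $C_1$. Since $(1+z)^{-1}\ge1-z$, we see that
\begin{equation}\label{inactive}
\theta_{n+1}=0\qquad\text{whenever}\qquad H_h(g^{n+1})-H_h(f^n)\le-C_1\tau e^{-L^2}.
\end{equation}

\subsection{The error after one cut-off step}

To use \eqref{contraction} we need an approximation of $f(t)$ in $K$. We take
\begin{equation}\label{F}
F(t)=\Pi\big[f(t)(1+\zeta(t)\cdot\phi)\big],\qquad
\Sigma_h\big(f(t)\phi\phi^{\top}\big)\,\zeta(t)=\Sigma_h\big((f_0-f(t))\phi\big).
\end{equation}
On bounded subsets of $\G$, the sum $\Sigma_h$ equals the integral up to $O(N^{-\infty})$, by Poisson's formula. So the right-hand side of the linear system and its time derivative are $O(N^{-\infty})$. The closure of $\{f(t):t\ge0\}$ in $\G$ is compact and consists of nonnegative functions of positive mass. Hence the matrix of the system is uniformly positive definite, and $|\zeta|+|\zeta'|=O(N^{-\infty})$ uniformly in $t$.

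It follows that $F(t)\in K$ and $F(0)=f^0$, and that $F(1)>0$ by (B). Since $\partial_tf\ge-\nu[f]f$, we also have
\begin{equation}\label{Fprop}
\|F-\Pi f\|+\|\partial_t(F-\Pi f)\|=O(N^{-\infty}),\qquad \partial_tF\ge-C_2LF .
\end{equation}
Fix $s\ge2$ and put
\[
\delta=\tau^k+N^{-s},\qquad e^n=f^n-F(t_n),\qquad E_n=L\|e^n\|+\delta,\qquad\vartheta=C_2L\tau\le1 .
\]

\begin{lemma}\label{lem:step}
Suppose that $\|e^n\|\le L^{-3}$. Then
\begin{gather}
\|g^{n+1}-F(t_{n+1})\|\le(1+c_2\tau)\|e^n\|+C\tau\delta,\label{step1}\\
\big\|g^{n+1}-f^n-\Pi\big(f(t_{n+1})-f(t_n)\big)\big\|\lesssim\tau E_n,\label{step2}\\
g^{n+1}\ge(1-\vartheta)f^n-\tau r\quad\text{for some }r\ge0\text{ with }\|r\|\lesssim E_n.\label{step3}
\end{gather}
Here $c_2=c_1+2$ depends only on $f_0$ and $\chi$.
\end{lemma}

\begin{proof}
Let $Z_i=f(t_n)+\tau\sum_{j<i}\alpha_{ij}Q(Z_j,Z_j)$. Taylor expansion in $\tau$ involves only finitely many applications of the continuous bilinear map $Q$. The order conditions therefore give, in $\G$ and uniformly in $n$,
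\[
Z_i=f(t_n)+O(\tau),\qquad f(t_{n+1})=f(t_n)+\tau\sum_i\beta_iQ(Z_i,Z_i)+O(\tau^{k+1}).
\]
Put $d_i=Y_i-\Pi Z_i$ and $A=A[f(t_n)]$. We apply \eqref{cons} to $Z_i$, and \eqref{bounds} to $(Z_i-f(t_n))/\tau$. In the norm $\|\cdot\|$ we get
\[
Q_h(Y_i,Y_i)-\Pi Q(Z_i,Z_i)=Ad_i+O\big(\tau L\|d_i\|+L^2\|d_i\|^2\big)+O(N^{-\infty}).
\]
Induction over the stages gives $d_i=e^n+O(\tau L\|e^n\|)+O(N^{-\infty})$. The last display thus equals $Ae^n+O(L^{-1}\|e^n\|)+O(N^{-\infty})$. Using \eqref{Fprop} and $\sum_i\beta_i=1$, we find for large $N$ that
\begin{equation}\label{erroreq}
\hat f^{n+1}-F(t_{n+1})=e^n+\tau Ae^n+\tau R,\qquad\|R\|\le\|e^n\|+C\delta .
\end{equation}
By \eqref{bounds} and \eqref{onesided},
\[
\|e^n+\tau Ae^n\|^2\le(1+2c_1\tau+C\tau^2L^2)\|e^n\|^2\le(1+(c_1+1)\tau)^2\|e^n\|^2 .
\]
Now \eqref{contraction} with $G=F(t_{n+1})$ proves \eqref{step1}.

For the other two estimates take $G=F(t_{n+1})+(1-\vartheta)e^n$. By \eqref{Fprop}, $F(t_{n+1})\ge(1-\vartheta)F(t_n)$, so $G\ge(1-\vartheta)f^n\ge0$. The moments of $e^n$ vanish, so $G\in K$. From \eqref{contraction} and \eqref{erroreq},
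\[
\|g^{n+1}-G\|\le\|\vartheta e^n+\tau Ae^n+\tau R\|\lesssim\tau E_n .
\]
This gives \eqref{step3} with $r=|g^{n+1}-G|/\tau$. It also gives \eqref{step2}, by \eqref{Fprop} and the identity $G-f^n=F(t_{n+1})-F(t_n)-\vartheta e^n$.
\end{proof}

\subsection{The entropy after one cut-off step}

There are two difficulties in estimating the entropy. The numerical solution may vanish at some nodes, where $\eta'$ is infinite. Also, (A) and (B) do not ensure that the grid resolves $\log f$ in the tails. We therefore regularize the logarithm at a level that depends on $H(t_n)$, and we measure the quadrature error relative to $H(t_n)$.

\begin{lemma}\label{lem:entropy}
Let $0<\eps\le\frac18$ and $H=H(t_n)$, and suppose that $\|e^n\|\le L^{-3}$. Then
\begin{equation}\label{entropy}
\frac{H_h(g^{n+1})-H_h(f^n)}\tau\le-cH^{1+\eps}+C(\tau+h)L^2H^{1-7\eps}+CE_n\big(L^2H^{-2}+|\log\tau|\big).
\end{equation}
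The constants and the lower threshold for $N$ may depend on $\eps$, but not on $n$.
\end{lemma}

\begin{proof}
Recall that $0<H\le H(0)$. Set
\[
\mu=e^{-a\eps|v|^2/8},\qquad U=H^{-\eps}\big(H+\sqrt{HM}\big)\mu^2,\qquad
\sigma=L^{-2}H^{1+3\eps},\qquad\Gamma=L^2H^{1-7\eps}.
\]
Since $(1+3\eps)(1-\eps)\ge1+\eps$,
\begin{equation}\label{sigma}
L\sigma^{1-\eps}\lesssim L^{-1/2}H^{1+\eps}.
\end{equation}

\emph{Step 1: pointwise bounds in terms of the entropy.} We show that
\begin{equation}\label{U}
|\nabla_{t,v}^ju(t,v)|\lesssim U(v)\qquad(t\ge t_n,\ j=0,1,2).
\end{equation}
For $t\ge t_n$ we have $\int(\sqrt f-\sqrt M)^2\le H(t)\le H$. Also,
\[
|u|\le(\sqrt f-\sqrt M)^2+2\sqrt M\,|\sqrt f-\sqrt M| .
\]
Let $\ell=(H/H(0))^{\eps/10}\jp v^{-1}$ and $P=H+\sqrt{HM(v)}$. On the ball $B(v,\ell)$ the Maxwellian is comparable to $M(v)$. So the mean of $|u|$ over $[t,t+\ell]\times B(v,\ell)$ is $O(\ell^{-3}P)$. All derivatives of $u$ are bounded. Taylor's formula and the equivalence of norms on polynomials give, for any integer $i\ge2+10/\eps$,
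\[
|\nabla_{t,v}^ju(t,v)|\lesssim\ell^{-2}(\ell^{-3}P+\ell^i)\lesssim\jp v^5H^{-\eps/2}P .
\]
The left-hand side is also $O(e^{-a|v|^2})$. Taking the geometric mean of these bounds with weights $1-\eps/2$ and $\eps/2$, and using $P\ge H$, we obtain \eqref{U}.

Let $\Omega=\{M\ge C_0H^{1-2\eps}\}$, with $C_0$ so large that \eqref{U} implies $f(t)\ge M/2$ on $\Omega$ for $t\ge t_n$. Then
\begin{equation}\label{regions}
U^2/M\lesssim H^{1-2\eps}\mu^4\ \text{ on }\Omega,\qquad U\lesssim H^{1-2\eps}\mu^2\ \text{ outside }\Omega .
\end{equation}
Consequently,
\begin{equation}\label{U2}
\frac{U^2}{f(t)+\sigma\mu}\lesssim\Gamma\mu^3\quad\text{on }\R^3,\qquad t\ge t_n .
\end{equation}

\emph{Step 2: the regularized entropy production.} Put $f_\sigma=f(t_n)+\sigma\mu$ and $\Lambda=\log(f_\sigma/M)$. The moments of $f_\sigma$ and $f(t_n)$ differ by $O(\sigma)$, and hence so do the entropies of their Maxwellians. Since $\eta$ is locally H\"older continuous with exponent $1-\eps$, \eqref{sigma} gives
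\[
\int f_\sigma\log\frac{f_\sigma}{M[f_\sigma]}=H+O(\sigma^{1-\eps})\ge\frac H2 .
\]
For $t_n\ge1$, (B) and (D) now imply $D(f_\sigma)\ge cH^{1+\eps}$.

This inequality also holds for $t_n\le1$ and large $N$. Otherwise there would be sequences $t^{(j)}\to t\in[0,1]$ and $\sigma_j\to0$ with $D(f(t^{(j)})+\sigma_j\mu)\to0$. Fatou's lemma would give $D(f(t))=0$, contradicting $H(t)>0$.

We have $|Q(f_\sigma,f_\sigma)-\partial_tf(t_n)|\lesssim\sigma\jp v\mu$ and $|\log f_\sigma|\lesssim\jp v^2+|\log\sigma|$. Since $\int\partial_tf\log M=0$, we conclude from \eqref{sigma} that
\begin{equation}\label{prod}
\int\partial_tf(t_n)\,\Lambda\dd v\le-D(f_\sigma)+C\sigma^{1-\eps}\le-cH^{1+\eps}.
\end{equation}

\emph{Step 3: quadrature.} Let $w=f_\sigma-M=u(t_n)+\sigma\mu$. By \eqref{U} and $\sigma\mu\lesssim U/\mu$, we have $|w|\lesssim U/\mu$ and $|\nabla w|\lesssim\jp vU/\mu$. Furthermore,
\[
\nabla\Lambda=\frac{\nabla w-w\nabla\log M}{f_\sigma},\qquad
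|\Lambda|\le\frac{2|w|}M\ \text{ on }\Omega,\qquad|\Lambda|\lesssim\jp v^2+|\log\sigma|\ \text{ on }\R^3 .
\]
With \eqref{regions} and \eqref{U2}, these formulas give $U(|\Lambda|+|\nabla\Lambda|)\lesssim\Gamma\mu$. Hence $\partial_tf(t_n)\Lambda$ and its gradient are $O(\Gamma\mu)$. The sum $\Sigma_h$ of this function differs from its integral by $O(\Gamma(h+e^{-cL^2}))=O(\Gamma h)$.

Write $p=\Pi f(t_n)$ and $q=\Pi f(t_{n+1})$. By \eqref{U}, $q-p=\tau\partial_tf(t_n)+O(\tau^2U)$. So \eqref{prod} yields
\begin{equation}\label{quad}
\Sigma_h\big((q-p)\Lambda\big)\le-c\tau H^{1+\eps}+C\tau(\tau+h)\Gamma .
\end{equation}

\emph{Step 4: the numerical increment.} Write $g=g^{n+1}$. By Lemma \ref{lem:step} and \eqref{Fprop}, $\|g-q\|\lesssim E_n\lesssim1$. Since $\eta$ is convex and $\Sigma_h((g-f^n)\log M)=0$,
\[
\Sigma_h\big(\eta(g+\sigma\mu)-\eta(f^n+\sigma\mu)\big)\le\Sigma_h\Big((g-f^n)\log\frac{g+\sigma\mu}M\Big).
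\]
The summand on the right equals
\[
(g-f^n-q+p)\log\frac{g+\sigma\mu}M+(q-p)\log\frac{g+\sigma\mu}{q+\sigma\mu}
+(q-p)\log\frac{q+\sigma\mu}{p+\sigma\mu}+(q-p)\Lambda .
\]
The first logarithm is $O(\jp v^2+|\log\sigma|+g)$. By \eqref{holder} and \eqref{step2}, the first term contributes $O(\tau E_n/\sigma)$. The second logarithm is bounded in modulus by $|g-q|/(\sigma\mu)$, and $|q-p|\lesssim\tau U\lesssim\tau\mu$. So the second term also contributes $O(\tau E_n/\sigma)$. The third term is at most $(q-p)^2/(\min(p,q)+\sigma\mu)$, and contributes $O(\tau^2\Gamma)$ by \eqref{U2}. Together with \eqref{quad}, this proves
\begin{equation}\label{reg}
\Sigma_h\big(\eta(g+\sigma\mu)-\eta(f^n+\sigma\mu)\big)\le-c\tau H^{1+\eps}+C\tau(\tau+h)\Gamma+C\tau E_n/\sigma .
\end{equation}

\emph{Step 5: removing the regularization.} At each node define
\[
\psi(z)=\eta(z+\sigma\mu)-\eta(z)-\eta(\sigma\mu)=\int_0^z\log\Big(1+\frac{\sigma\mu}{z'}\Big)\dd z' .
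\]
This function is increasing and concave with $\psi(0)=0$, and hence subadditive. The integral formula also shows that
\[
\psi(z)\lesssim z^\eps\sigma^{1-\eps},\qquad\psi(\tau z)\le\tau\psi(z)+\tau|\log\tau|\,z .
\]
By \eqref{step3}, $\psi(g)+\psi(\tau r)\ge\psi((1-\vartheta)f^n)\ge(1-\vartheta)\psi(f^n)$. Using \eqref{holder} and $\|f^n\|+\|r\|\lesssim1$, we get
\[
\Sigma_h\big(\psi(f^n)-\psi(g)\big)\le\Sigma_h\big(\vartheta\psi(f^n)+\psi(\tau r)\big)\lesssim\tau L\sigma^{1-\eps}+\tau|\log\tau|E_n .
\]
Adding this to \eqref{reg} gives $H_h(g)-H_h(f^n)$ on the left. By \eqref{sigma}, the term $\tau L\sigma^{1-\eps}$ is absorbed by the negative term when $N$ is large. Since $1/\sigma\lesssim L^2H^{-2}$, we arrive at \eqref{entropy}.
\end{proof}

\subsection{Error estimates}

The two lemmas combine to give our main result.

\begin{theorem}\label{thm:error}
Let $f_0$ be a Schwartz function with $0\le f_0\le Ce^{-c|v|^2}$ that is neither zero nor a Maxwellian, and let $f$ solve \eqref{hom}. There is $\kappa>0$, depending only on $f_0$ and $\chi$, with the following property. For every $k\ge1$, $s\ge2$ and $T>0$, the solution of \eqref{RK}, \eqref{cut}, \eqref{relax} has all the properties in Theorem \ref{thm:structure} and satisfies
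\begin{align}
\max_{t_n\le T}\|f^n-\Pi f(t_n)\|&\le C_T\,(\tau^k+N^{-s}),\label{finite}\\
\sup_{n\ge0}\ \Sigma_h|f^n-\Pi f(t_n)|&\le C\,(\tau^{\kappa k}+N^{-s}),\label{uniform}
\end{align}
provided that \eqref{param} holds and $N$ is sufficiently large.
\end{theorem}

\begin{proof}
By \eqref{param}, $\delta\le\tau+N^{-2}\le2L^{-4}$. In particular $\delta\to0$ as $N\to\infty$. Also $\delta^{1/2}|\log\tau|\le\tau^{1/2}|\log\tau|+1$. Hence
\begin{equation}\label{deltabounds}
L\lesssim\delta^{-1/4},\qquad|\log\tau|\lesssim\delta^{-1/2},\qquad
(\tau+h)L^2\lesssim\tau^{1/2}+N^{-2/5}\lesssim\delta^{2\eps},
\end{equation}
where we choose $\eps=\min\{1/(4k),1/(5s)\}\le1/10$. Set
\[
\kappa_0=\min\Big\{\frac1{40},\frac{\lambda_0}{8c_2}\Big\},
\]
and let $n_*$ be the first index with $H(t_{n_*})\le\delta^{\kappa_0}$. By \eqref{Hbounds}, $n_*$ is finite and $e^{c_2t_{n_*}}\lesssim\delta^{-1/8}$.

We prove by induction that $\theta_1=\dots=\theta_n=0$ and
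\begin{equation}\label{induction}
\|e^n\|\le\frac{C\delta}{c_2}\big((1+c_2\tau)^n-1\big)\qquad\text{for }n\le n_*,
\end{equation}
where $C$ is the constant in \eqref{step1}. This holds for $n=0$. Assume it for some $n<n_*$. Then $\|e^n\|\lesssim\delta^{7/8}$, so \eqref{deltabounds} gives $\|e^n\|\le L^{-3}$ for large $N$, and $E_n\lesssim\delta^{5/8}$. Since $H=H(t_n)>\delta^{\kappa_0}$, the last two terms in \eqref{entropy} satisfy
\begin{align*}
(\tau+h)L^2H^{1-7\eps}&\lesssim\delta^{2\eps-8\eps\kappa_0}H^{1+\eps}\le\delta^\eps H^{1+\eps},\\
E_n(L^2H^{-2}+|\log\tau|)&\lesssim\delta^{1/8-2\kappa_0}\le\delta^{3\kappa_0}\le\delta^{\kappa_0}H^{1+\eps}.
\end{align*}
For large $N$, independently of $n$, it follows that $H_h(g^{n+1})-H_h(f^n)\le-c\tau\delta^{2\kappa_0}$. Since $e^{-L^2}\lesssim\delta$, criterion \eqref{inactive} gives $\theta_{n+1}=0$. Thus $f^{n+1}=g^{n+1}$, and \eqref{step1} completes the induction.

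Since $H(T)>0$, we have $t_{n_*}>T$ for large $N$. So \eqref{finite} follows from \eqref{induction} and \eqref{Fprop}.

We turn to \eqref{uniform}. For $n\le n_*$ the error is $O(\delta^{7/8})$. The bound \eqref{U} concerns only the exact solution. Applied at $t_{n_*}$, it gives $\|\Pi u(t)\|\lesssim\delta^{\kappa_0/3}$ for all $t\ge t_{n_*}$. Therefore $\|f^{n_*}-\Pi M\|\lesssim\delta^{\kappa_0/3}$. The discrete H-theorem and \eqref{Hupper} imply
\[
\cH(f^n)\le\cH(f^{n_*})\lesssim\delta^{\kappa_0/4}\qquad(n\ge n_*).
\]
By \eqref{pinsker}, $\Sigma_h|f^n-M_h|\lesssim\delta^{\kappa_0/8}$ for these $n$. The decomposition
\[
f^n-\Pi f(t_n)=(f^n-M_h)+(M_h-f^{n_*})+(f^{n_*}-\Pi M)-\Pi u(t_n)
\]
now shows that the error is $O(\delta^\kappa)$ with $\kappa=\kappa_0/8$. This exponent does not depend on $k$ or $s$. Replacing $s$ by $s/\kappa$ proves \eqref{uniform}.
\end{proof}

\begin{remark}
The factor in \eqref{Hthm} is very close to $1$ and serves only to make the H-theorem strict. The physical relaxation comes from \eqref{RK}. Indeed, the proof shows that \eqref{relax} is inactive as long as $H(t_n)>\delta^{\kappa_0}$.
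\end{remark}

\section{Extension to the inhomogeneous equation}\label{sec:inhom}

Consider \eqref{BE} for $x\in\mathbb T^3=\R^3/\Z^3$, with a uniform grid of $N^3$ points in $x$. From now on $\Pi$ also restricts to this grid, and $\Sigma_h$ also averages over it. This defines $\|\cdot\|$, $K$, $H_h$ and $M_h$. The five conserved quantities are now the total mass, momentum and energy. The operator $Q_h$ acts separately at each $x$.

Let $S(t)g$ be the nodal values of the trigonometric interpolant of $g$ in $x$, translated by $tv$. Since $N$ is odd, $S(t)$ is a group of real isometries for $\|\cdot\|$. It does not preserve positivity. Choose a Runge--Kutta method with $\beta_i\ge0$ and $\gamma_i=\sum_j\alpha_{ij}\in[0,1]$. Such methods exist for every order, for example by finitely many fixed-point iterations of a Gauss method. We replace \eqref{RK} by Lawson's exponential integrator \cite{Law}:
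\begin{equation}\label{Lawson}
\begin{aligned}
Y_i&=S(\gamma_i\tau)f^n+\tau\sum_{j<i}\alpha_{ij}S((\gamma_i-\gamma_j)\tau)Q_h(Y_j,Y_j),\\
\hat f^{n+1}&=S(\tau)f^n+\tau\sum_i\beta_iS((1-\gamma_i)\tau)Q_h(Y_i,Y_i).
\end{aligned}
\end{equation}
Theorem \ref{thm:structure} holds with the same proof. For the error estimate we have to assume that a regular solution exists.

\begin{theorem}\label{thm:inhom}
Let $f$ solve \eqref{BE} on $[0,T]$. Assume that $f(t)$ is bounded in $C^\infty(\mathbb T^3;\G)$ for some $a>0$, that $f\ge ce^{-C|v|^2}$, and that $f(t)$ is not a local Maxwellian for any $t\in[0,T]$. Then, for every $k\ge2$ and $s\ge2$, the solution of \eqref{Lawson}, \eqref{cut}, \eqref{relax} satisfies
\[
\max_{t_n\le T}\|f^n-\Pi f(t_n)\|\le C_T\,\tau^k ,
\]
provided that \eqref{param} holds, $N^{-s}\le\tau^k\le N^{-2}$, and $N$ is sufficiently large. In particular, the error is $O(N^{-s})$ when $L=\log N$ and $\tau^k=N^{-s}$.
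\end{theorem}

\begin{proof}
Define $F(t)\in K$ by \eqref{F}, and let $e^n=f^n-F(t_n)$. As before, $\|F-\Pi f\|=O(N^{-\infty})$. By the lower bound on $\tau$, every term of size $O(N^{-\infty})$ is $O(\tau^{k+1})$. We argue by induction, assuming that the relaxation has been inactive up to $t_n$ and that $\|e^n\|\le C_T\tau^k$.

The inverse inequality in $x$ turns the first bound in \eqref{bounds} into $\|Q_h(e,e')\|\lesssim L^2N^{3/2}\|e\|\|e'\|$. Here $L^2N^{3/2}\|e^n\|\le C_TN^{-1/10}\to0$. The other estimates of Lemma \ref{lem:Q} are unchanged. Moreover, $\|S(t)\Pi Z-\Pi e^{-tv\cdot\nabla_x}Z\|=O(N^{-\infty})$ for $|t|\le1$ and $Z$ in a bounded subset of $C^\infty(\mathbb T^3;\G)$.

Let $Z_i$ be the stages of Lawson's method for the exact equation, started at $f(t_n)$. Taylor expansion gives $Z_i=f(t_n+\gamma_i\tau)+O(\tau)$ and a local error $O(\tau^{k+1})$ in $C^\infty(\mathbb T^3;\G)$. The induction over stages in Lemma \ref{lem:step} now yields
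\[
Y_i-\Pi Z_i=S(\gamma_i\tau)e^n+O(\tau L\|e^n\|)+O(N^{-\infty}).
\]
Consequently
\[
\hat f^{n+1}-F(t_{n+1})=S(\tau)(e^n+\tau\bar Ae^n)+\tau R,\qquad\|R\|\le\|e^n\|+C\tau^k,
\]
where $\bar A=\sum_i\beta_iS(-\gamma_i\tau)A[f(t_n+\gamma_i\tau)]S(\gamma_i\tau)$. Since $\beta_i\ge0$ and $S$ is a group of isometries, $\bar A$ satisfies the same bounds \eqref{bounds} and \eqref{onesided} as $A[f]$. By \eqref{contraction},
\begin{equation}\label{stepx}
\|g^{n+1}-F(t_{n+1})\|\le(1+c_2\tau)\|e^n\|+C\tau^{k+1},
\end{equation}
with constants independent of $C_T$ once $N$ is large.

It remains to check that $\theta_{n+1}=0$. The derivative of $H_h(\Pi f(t))$ is a Riemann sum of $\partial_tf\log f$. This function is continuous and has a Gaussian majorant. So the derivative converges, uniformly on $[0,T]$, to $-\int_{\mathbb T^3}D(f(t,x,\cdot))\dd x$. The limit is continuous and negative by assumption, and hence at most $-2c<0$. By \eqref{holder} and \eqref{eta},
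\[
H_h(g^{n+1})-H_h(f^n)=H_h(\Pi f(t_{n+1}))-H_h(\Pi f(t_n))+O(\tau^{3k/4})\le-c\tau+O(\tau^{3/2}).
\]
The proof of \eqref{Hupper} applies with any fixed Maxwellian $M$, so \eqref{inactive} remains valid. Hence $\theta_{n+1}=0$ for large $N$. Iterating \eqref{stepx} from $e^0=0$ closes the induction with $C_T=Ce^{c_2T}$.
\end{proof}

\section{Conclusion}

For the homogeneous hard-sphere equation, one fully discrete method is positive, conservative and entropic, admits a fast algorithm, and converges with spectral accuracy in velocity uniformly in time. The proof rests on the contraction property of the cut-off, as in \cite{LYZ}, and on an estimate of the discrete entropy production relative to the distance from equilibrium.

Some questions remain. We have proved the full temporal order $k$ only on bounded intervals, and the exponent $\kappa$ in \eqref{uniform} is small. The estimates are asymptotic in $N$, and we report no numerical experiments. For the inhomogeneous equation, the method conserves the total moments but not the local ones, and the error estimate excludes solutions that pass through a local Maxwellian.

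\end{document}
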